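# Continuity from Symmetry: Global Belief Models for Uncertain Processes without a Continuity Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual global belief models for uncertain processes rest on a continuity assumption, such as countable additivity, that coherence does not supply. We show that continuity can be derived from coherence and symmetry. The natural extension of the belief that a countable group acts by symmetries is continuous from below, for every action of that group, if and only if the group has Kazhdan's property (T). On a standard Borel space, it is then the upper envelope of the countably additive invariant probabilities. This yields a finitely additive de Finetti theorem for all Borel gambles: any coherent model that treats every reordering of a sequence as a symmetry is a mixture, possibly imprecise, of countably additive i.i.d. laws. In particular, the strong law of large numbers follows from finite additivity and symmetry alone. We also recover the axiomatic, or game-theoretic, upper expectation of any finite-state imprecise probability tree, on all gambles, with a symmetry assumption in the place of the continuity axiom.

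## 1. Introduction

Beliefs about finitely many steps of a process say little about its infinite future. To close this gap, T'Joens, De Bock and de Cooman [1] impose five axioms, P1–P5, on a global upper expectation. They prove that the most conservative model $\overline{\mathrm E}_{\mathrm A}$ under these axioms is the game-theoretic upper expectation of Shafer and Vovk [2]. It was later shown to agree with the measure-theoretic model on all bounded below Borel variables [3].

Each of these three models has an assumption about limits built in. In [1] it is the continuity axiom P5, which the authors single out in their conclusion as open to objection. The objection is an old one. De Finetti [4] rejected countable additivity because it does not follow from coherent betting, and without it the strong limit theorems are lost. Can continuity be deduced from judgements that do not mention limits?

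We show that it can be deduced from judgements of symmetry. A subject who regards a transformation $g$ as a symmetry is willing to exchange any measurable gamble $h$ for $h\circ g$. We study the ordinary natural extension of these exchanges [5, 6], in which only finitely many transactions may be combined. Our main result, Theorem 8, says that this extension is continuous from below whenever the transformations form a group with Kazhdan's property (T). On a standard Borel space it is then the upper envelope of the invariant measures. For every other countable group, both conclusions fail for some action. Sections 3–5 contain the proof.

In Section 6, we apply this to exchangeability. The existing finitely additive and imprecise representation theorems [7, 8] concern gambles that depend on finitely many states. We prove a representation for all Borel gambles, from invariance under all permutations of time. Given the limiting frequency, the process is i.i.d. *and countably additive*, so any failure of countable additivity is located in the prior. In Section 7, we return to imprecise probability trees, and derive $\overline{\mathrm E}_{\mathrm A}$ without P5 under each of the two interpretations considered in [1].

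The connection between property (T) and invariant means on $L^\infty(\mu)$ is classical [9, 10, 11]. Such means vanish on $\mu$-null sets by definition, which is the very kind of conclusion that we need to prove. Means on the Borel sets are harder to control [12]. The closest earlier result is Slutsky's recent solution of the Borel Ruziewicz problem [13]. For continuous actions on $\sigma$-compact metrisable spaces, he characterises when all invariant charges vanish on the null sets of a given reference measure. Our continuity theorem needs neither a topology nor a reference measure. This matters for exchangeability, because no $\sigma$-finite measure dominates all i.i.d. laws. In the opposite direction, Conley et al. [14] found a Borel action of $(\mathbb Z/2\mathbb Z)^{*3}$ with an invariant probability charge but no invariant probability measure. Theorem 8 identifies exactly which countable groups have such an action.

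## 2. Upper Expectations and Beliefs of Symmetry

Consider a measurable space $(\mathscr Y,\mathscr F)$. A *gamble* is a bounded real function on $\mathscr Y$, and $\mathbb B=\mathbb B(\mathscr Y)$ is the set of measurable gambles. A map $\overline{\mathrm E}\colon\mathbb B\to\mathbb R$ is a *coherent upper expectation* [5] if, for all $f,h\in\mathbb B$ and $\alpha\ge0$,

- **C1.** $\overline{\mathrm E}(f)\le\sup f$;
- **C2.** $\overline{\mathrm E}(f+h)\le\overline{\mathrm E}(f)+\overline{\mathrm E}(h)$;
- **C3.** $\overline{\mathrm E}(\alpha f)=\alpha\overline{\mathrm E}(f)$.

We write $\overline{\mathrm P}(A):=\overline{\mathrm E}(\mathbf 1_A)$. If $\overline{\mathrm E}$ is linear, we call it a *linear expectation*. Linear expectations are the integrals with respect to *probability charges*, that is, finitely additive probabilities on $\mathscr F$. A *measure* is always countably additive.

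We call $\overline{\mathrm E}$ *continuous from below* if $\overline{\mathrm E}(f_n)\to\overline{\mathrm E}(f)$ whenever $f_n\uparrow f$ pointwise in $\mathbb B$. On a countable product of finite sets, a gamble is *finitary* if it depends on finitely many coordinates. For gambles, the continuity axiom of [1] reads as follows.

- **P5.** If finitary gambles $f_n$ are uniformly bounded below and converge pointwise to a gamble $f$, then $\overline{\mathrm E}(f)\le\limsup_n\overline{\mathrm E}(f_n)$.

Continuity from below implies P5, because $\inf_{k\ge n}f_k\uparrow f$.

Now let a group $G$ act on $\mathscr Y$ by measurable bijections. Following [6], we call $\overline{\mathrm E}$ *strongly invariant* if

- **S.** $\overline{\mathrm E}(h-h\circ g)\le0$ for all $h\in\mathbb B$ and $g\in G$.

For a linear expectation $L$, this says that $L(h\circ g)=L(h)$. Let $\mathbb I$ be the set of these invariant linear expectations. The *natural extension* of S is

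$$
\overline{\mathrm E}_G(f):=\inf\Big\{\sup\Big(f-\sum_{i=1}^n(h_i-h_i\circ g_i)\Big): n\in\mathbb N,\ h_i\in\mathbb B,\ g_i\in G\Big\}=\sup_{L\in\mathbb I}L(f), \tag{1}
$$

where the second equality is the Hahn–Banach theorem. If $\mathbb I$ is empty, the exchanges incur a sure loss and both sides are $-\infty$. Otherwise, $\overline{\mathrm E}_G$ is the largest, so most conservative, coherent upper expectation that satisfies S.

A countable group $G$ has *property (T)*, or is a *Kazhdan group*, if there are a finite set $K\subseteq G$ and a constant $c>0$ such that, in every unitary representation without non-zero invariant vectors, every unit vector is moved a distance of at least $c$ by some element of $K$. We use the following standard facts [15]. Kazhdan groups are finitely generated. Their quotients and finite-index subgroups are Kazhdan. The group $\mathrm{SL}_3(\mathbb Z)\ltimes\mathbb Z^3$ is Kazhdan, and so are some non-elementary hyperbolic groups, for instance the cocompact lattices in $\mathrm{Sp}(2,1)$.

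Consider a finitely supported probability mass function $m$ on $G$ with $m(g)=m(g^{-1})$. We call it *$\kappa$-mixing* if, for every unitary representation $\pi$ of $G$,

$$
\Big\|\sum_g m(g)\pi(g)-\Pi\Big\|\le\kappa, \tag{2}
$$

where $\Pi$ is the orthogonal projection onto the invariant vectors.

**Lemma 1.** *A Kazhdan group has a $\kappa$-mixing mass function for every $\kappa>0$.*

*Proof.* We may take $K$ non-empty and symmetric. The operator $M:=\frac12I+\frac1{2|K|}\sum_{g\in K}\pi(g)$ is positive semidefinite and fixes the invariant vectors. For a unit vector $\xi$ orthogonal to them,
$$\langle(I-M)\xi,\xi\rangle=\frac1{4|K|}\sum_{g\in K}\|\pi(g)\xi-\xi\|^2\ge\frac{c^2}{4|K|}.$$
Hence $\|M^k-\Pi\|\le\kappa$ for some $k$ that does not depend on $\pi$, and $M^k$ has the required form. ∎

## 3. Kazhdan Symmetries Imply Continuity

In this section, a Kazhdan group $G$ acts on an arbitrary measurable space, and $\mathbb I\neq\emptyset$. Given a $\kappa$-mixing $m$, we denote its support by $S$ and let
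$$Tf:=\sum_{g\in S}m(g)\,f\circ g.$$

To apply (2) to charges, we use the Stone space $Z$ of the Boolean algebra $\mathscr F$. This is a compact Hausdorff space on which $G$ acts by homeomorphisms, and $\mathbb B$ is equivariantly isomorphic to $C(Z)$. Events become clopen sets, and linear expectations become Radon probability measures on $Z$. This identification does not preserve pointwise limits. We use it only in the next two lemmas, whose statements involve no limits.

**Lemma 2.** *If $m$ is $\kappa$-mixing, then for all $f\in\mathbb B$ and $t>0$,*
$$\overline{\mathrm P}_G\big(Tf>\overline{\mathrm E}_G(f)+t\big)\le\kappa^2\,\overline{\mathrm E}_G(f^2)/t^2 .$$

*Proof.* Let $\mu$ be an invariant Radon probability on $Z$, and consider the representation of $G$ on $L^2(\mu)$. The set $D:=\{\Pi f>\overline{\mathrm E}_G(f)\}$ is invariant up to null sets. If $\mu(D)>0$, then $\mu(\cdot\,|D)$ is an invariant Radon probability with
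$$\int f\,d\mu(\cdot\,|D)=\int\Pi f\,d\mu(\cdot\,|D)>\overline{\mathrm E}_G(f),$$
which contradicts (1). So $\Pi f\le\overline{\mathrm E}_G(f)$ almost surely. By (2), $\|Tf-\Pi f\|_2^2\le\kappa^2\,\overline{\mathrm E}_G(f^2)$. Apply Chebyshev's inequality and take the supremum over $\mu$. ∎

Next, regard each pair $(y,g)\in\mathscr Y\times S$ as an *edge* from $y$ to $gy$, with a cost of $m(g)/2$ that its two ends must share. A *sharing rule* $\varphi=(\varphi_g)_{g\in S}$ is a family of measurable functions $\mathscr Y\to[0,1]$. It charges the fraction $\varphi_g(y)$ of this cost to $y$, and the remainder to $gy$. The total *load* on $y$ is then

$$
\ell_\varphi(y):=\frac12\sum_{g\in S}m(g)\big[\varphi_g(y)+1-\varphi_g(g^{-1}y)\big].
$$

Every invariant linear expectation gives this load the value $1/2$. On an event of small upper probability, however, the load can be made small at every point. The proof combines a separation argument, analogous to the one in [13, Section 3], with the standard device of applying property (T) to square roots of densities.

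**Lemma 3.** *Let $m$ be $\kappa$-mixing, let $B\in\mathscr F$, and suppose that $\overline{\mathrm P}_G(B)+\kappa<2\tau$. Then some sharing rule $\varphi$ satisfies $\ell_\varphi\le\tau$ everywhere on $B$.*

*Proof.* Suppose not. Then $B\ne\emptyset$, and the convex set of all loads is disjoint from the convex set $U:=\{h\in\mathbb B:\sup_Bh<\tau\}$, which is open for the supremum norm. So there is a non-zero linear functional $L$ with $L(h)\le L(\ell_\varphi)$ for all $h\in U$ and all $\varphi$.

The set $U$ is stable under subtracting non-negative gambles, and under adding gambles that vanish on $B$. Hence $L$ is positive and $L(\mathbf 1_{B^c})=0$. After normalisation, $L$ is a linear expectation with $L(\mathbf 1_B)=1$ and $L(\ell_\varphi)\ge\tau$ for all $\varphi$.

Let $\mu$ be its Radon measure on $Z$. Let $\rho$ be a convex combination of all the measures $g_*\mu$, $g\in G$, with strictly positive weights, and let $w_g:=d(g_*\mu)/d\rho$. Then
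$$2L(\ell_\varphi)=\sum_{g\in S}m(g)\int\big[\varphi_gw_e+(1-\varphi_g)w_{g^{-1}}\big]\,d\rho,$$
where $e$ is the identity of $G$. The $\varphi_g$ can be chosen independently of each other, and they can approximate any Borel function $Z\to[0,1]$ in $\rho$-measure. Therefore

$$
2\tau\le\sum_{g\in S}m(g)\int\min\{w_e,w_{g^{-1}}\}\,d\rho\le\sum_{g\in S}m(g)\int\sqrt{w_ew_g}\,d\rho, \tag{3}
$$

where we also used the symmetry of $m$.

The measure $\rho$ is quasi-invariant, so $\pi(g)\zeta:=(d(g_*\rho)/d\rho)^{1/2}\,\zeta\circ g^{-1}$ defines a unitary representation on $L^2(\rho)$. It satisfies $|\pi(g)\zeta|^2\rho=g_*(|\zeta|^2\rho)$. The unit vector $\xi:=\sqrt{w_e}$ vanishes outside $B$, and $\pi(g)\xi=\sqrt{w_g}$. With $\eta:=\Pi\xi$, it follows from (2) and (3) that $2\tau\le\|\eta\|^2+\kappa$.

In particular $\eta\ne0$, so $\lambda:=|\eta|^2\rho/\|\eta\|^2$ is an invariant Radon probability. By the Cauchy–Schwarz inequality,
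$$\|\eta\|^2=\langle\xi,\mathbf 1_B\eta\rangle\le\|\eta\|\sqrt{\lambda(B)}.$$
Hence $\|\eta\|^2\le\lambda(B)\le\overline{\mathrm P}_G(B)$. This gives $2\tau\le\overline{\mathrm P}_G(B)+\kappa$, a contradiction. ∎

We now pass to an increasing sequence of events. The sharing rules that Lemma 3 provides need not converge, so we will instead decide the shares of each edge once and for all. The danger is that a point accumulates a large load before its own turn comes. We avoid this by serving a point early, as soon as too many of its neighbours have been served. This precaution comes from online matching in expander graphs [16]; see in particular the virtual matches of Bauwens and Zimand [17].

**Proposition 4.** *For every $\epsilon>0$, there is a $\delta>0$ with the following property. If $B_1\subseteq B_2\subseteq\cdots$ are measurable and $\overline{\mathrm P}_G(B_n)\le\delta$ for all $n$, then $\overline{\mathrm P}_G(\bigcup_nB_n)\le\epsilon$.*

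*Proof.* Let $\tau:=\epsilon/6$ and $\kappa:=\tau/3$. Choose a $\kappa$-mixing $m$, and let $\delta:=\tau/(2|S|+2)$, so that $2\delta\le\tau/2$. Define
$$A_0:=\emptyset,\qquad A_{n+1}:=B_{n+1}\cup\{T\mathbf 1_{A_n}>\tau\},\qquad A:=\bigcup_nA_n .$$
By induction, the sequence $A_n$ is non-decreasing. Also by induction, $\overline{\mathrm P}_G(A_n)\le2\delta$ for all $n$. Indeed, if this holds for $n$, then Lemma 2 with $t=\tau/2$ gives
$$\overline{\mathrm P}_G(A_{n+1})\le\delta+\frac{4\kappa^2}{\tau^2}\,2\delta\le2\delta.$$

The neighbourhood $N_n:=A_n\cup\bigcup_{g\in S}gA_n$ therefore has upper probability at most $2\delta(|S|+1)=\tau$. By Lemma 3, there is a sharing rule $\varphi^n$ whose load is at most $\tau$ on $N_n$.

Define the *time* $t_g(y)$ of the edge $(y,g)$ as the first $n$ for which $y\in A_n$ or $gy\in A_n$, and as $+\infty$ if there is no such $n$. Since $S$ is symmetric, both ends of an edge of time $n$ lie in $N_n$. We share each edge of time $n$ according to $\varphi^n$, and charge nothing for edges of infinite time. So we let
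$$a_g(y):=\varphi^n_g(y)\quad\text{and}\quad b_g(y):=1-\varphi^n_g(y)\qquad\text{if }t_g(y)=n,$$
and $a_g(y):=b_g(y):=0$ if $t_g(y)=+\infty$. These are measurable gambles. The resulting load is
$$\ell(y):=\frac12\sum_{g\in S}m(g)\big[a_g(y)+b_g(g^{-1}y)\big].$$

We claim that $\ell\le3\tau$ everywhere. Each term of $\ell(y)$ belongs to an edge at $y$, whose other end is $gy$ or $g^{-1}y$. By the symmetry of $m$, the terms whose other end lies in a set $C$ contribute at most $T\mathbf 1_C(y)$.

Suppose first that $y\notin A$. Then $T\mathbf 1_{A_n}(y)\le\tau$ for all $n$, and so $T\mathbf 1_A(y)\le\tau$. Only edges whose other end lies in $A$ contribute, whence $\ell(y)\le\tau$.

Suppose next that $y\in A_n\setminus A_{n-1}$. All edges at $y$ then have time at most $n$. Those of time at most $n-2$, if there are any, have their other end in $A_{n-2}$. They contribute at most $T\mathbf 1_{A_{n-2}}(y)$, and this is at most $\tau$ because $y\notin A_{n-1}$. Now let $k\in\{n-1,n\}$. If there are edges of time $k$ at $y$, then $y\in N_k$, and these edges contribute at most $\ell_{\varphi^k}(y)\le\tau$. This proves the claim.

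Finally, $a_g+b_g\ge\mathbf 1_A$ for each $g\in S$. So for every $L\in\mathbb I$, invariance gives
$$3\tau\ge L(\ell)=\frac12\sum_{g\in S}m(g)L(a_g+b_g)\ge\frac12L(\mathbf 1_A).$$
Since $\bigcup_nB_n\subseteq A$ and $6\tau=\epsilon$, we are done. ∎

One more averaging step turns this estimate into exact continuity.

**Proposition 5.** *The natural extension $\overline{\mathrm E}_G$ is continuous from below.*

*Proof.* Let $f_n\uparrow f$ in $\mathbb B$. After an affine rescaling, we may assume that $0\le f_n\le f\le1$. Let $c:=\lim_n\overline{\mathrm E}_G(f_n)$. By monotonicity, it suffices to prove that $\overline{\mathrm E}_G(f)\le c$.

Fix $\epsilon>0$ and take $\delta$ from Proposition 4. Let $T$ now be the averaging operator of an $\epsilon\sqrt\delta$-mixing mass function. The events $B_n:=\{Tf_n>c+\epsilon\}$ increase to $\{Tf>c+\epsilon\}$, and $\overline{\mathrm P}_G(B_n)\le\delta$ by Lemma 2. So their union has upper probability at most $\epsilon$. For every $L\in\mathbb I$, it follows that $L(f)=L(Tf)\le c+2\epsilon$. ∎

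## 4. From Continuity to Countable Additivity

We now identify $\overline{\mathrm E}_G$ on standard Borel spaces. As in [2, Chapter 9] and [3], the tool is Choquet's capacitability theorem [18, Theorem III.28], in the following form. Let $\gamma$ be a monotone function on all subsets of a compact metrisable space. Suppose that it is continuous along increasing sequences of arbitrary sets and along decreasing sequences of compact sets. Then $\gamma(C)=\sup\{\gamma(K):K\subseteq C\text{ compact}\}$ for every Borel set $C$.

We denote the set of invariant probability measures on $\mathscr Y$ by $\mathbb I_\sigma$, and let $\sup\emptyset:=-\infty$.

**Proposition 6.** *For every Borel action of a Kazhdan group on a standard Borel space,*
$$
\overline{\mathrm E}_G(f)=\sup_{\mu\in\mathbb I_\sigma}\int f\,d\mu\quad\text{for all }f\in\mathbb B. \tag{4}
$$

*Proof.* The inequality $\ge$ is clear from (1). For the converse, we may assume that $\mathbb I\neq\emptyset$.

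Suppose first that $\mathscr Y$ is compact metrisable and that $G$ acts by homeomorphisms. On continuous gambles, every $L\in\mathbb I$ agrees with some $\mu_L\in\mathbb I_\sigma$. An upper semicontinuous gamble $u$ is a decreasing limit of continuous ones, so $L(u)\le\int u\,d\mu_L$. Hence (4) holds for $u$.

Let $u_n\downarrow u$ be upper semicontinuous gambles. The maps $\mu\mapsto\int u_n\,d\mu$ are upper semicontinuous on the weakly compact set $\mathbb I_\sigma$, and they decrease to $\mu\mapsto\int u\,d\mu$. Their maxima therefore decrease to the maximum of the limit. That is,
$$
\overline{\mathrm E}_G(u_n)\downarrow\overline{\mathrm E}_G(u). \tag{5}
$$

For an arbitrary $f\colon\mathscr Y\to[0,1]$, let $\overline{\mathrm E}{}^*(f)$ be the infimum of $\overline{\mathrm E}_G(h)$ over all Borel $h$ with $f\le h\le1$. The pointwise infimum of a minimising sequence attains it. If $f_n\uparrow f$ and $h_n$ attains $\overline{\mathrm E}{}^*(f_n)$, then so does $\inf_{k\ge n}h_k$, and these gambles increase to a majorant of $f$. So Proposition 5 implies that
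$$
\overline{\mathrm E}{}^*(f_n)\uparrow\overline{\mathrm E}{}^*(f). \tag{6}
$$

For $C\subseteq\mathscr Y\times[0,1]$, let $f_C(y):=\sup(\{0\}\cup\{t:(y,t)\in C\})$ and $\gamma(C):=\overline{\mathrm E}{}^*(f_C)$. If $C$ is compact, then $f_C$ is upper semicontinuous. The map $C\mapsto f_C$ turns increasing unions, and decreasing intersections of compact sets, into pointwise limits. By (5) and (6), Choquet's theorem applies to $\gamma$. For a Borel $f\colon\mathscr Y\to[0,1]$, let $K$ range over the compact subsets of $\{(y,t):t\le f(y)\}$. Then
$$\overline{\mathrm E}_G(f)=\sup_K\overline{\mathrm E}_G(f_K)=\sup_K\sup_{\mu\in\mathbb I_\sigma}\int f_K\,d\mu\le\sup_{\mu\in\mathbb I_\sigma}\int f\,d\mu.$$
An affine rescaling completes the compact case.

In general, choose a Borel injection $j\colon\mathscr Y\to[0,1]$. By the Lusin–Souslin theorem [19, Section 15], the map $y\mapsto(j(g^{-1}y))_{g\in G}$ identifies $\mathscr Y$ with an invariant Borel subset of the compact shift space $[0,1]^G$. Consider any $L\in\mathbb I$ and any $f\in\mathbb B(\mathscr Y)$, where we may assume that $f\ge1$. Extend $f$ by zero, and regard $L$ as a linear expectation on $[0,1]^G$. The compact case gives
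$$1\le L(f)\le\sup_\mu\int_{\mathscr Y}f\,d\mu,$$
where $\mu$ ranges over the invariant probability measures on $[0,1]^G$. Only those with $\mu(\mathscr Y)>0$ matter. For these, $\mu(\cdot\,|\mathscr Y)\in\mathbb I_\sigma$ and $\int_{\mathscr Y}f\,d\mu\le\int f\,d\mu(\cdot\,|\mathscr Y)$. ∎

## 5. On the Necessity of Property (T)

For the converse, we use a theorem of Glasner and Weiss [20]. If a countable group $G$ is not Kazhdan, then the ergodic measures are weakly dense among the shift-invariant probability measures on $\{0,1\}^G$. We also use the mean ergodic theorem. If $\mu$ is ergodic and $f$ is a Borel gamble, then the constant $\int f\,d\mu$ is an $L^2(\mu)$-limit of finite convex combinations of translates of $f$.

**Proposition 7.** *Let $G$ be a countable group without property (T).*

1. *For the shift action on $\{0,1\}^G$, the natural extension $\overline{\mathrm E}_G$ violates P5.*
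2. *Some Borel action of $G$ on a standard Borel space has an invariant probability charge, but no invariant probability measure.*

*Proof.* Let $\bar0$ and $\bar1$ be the constant configurations, and let $O:=\{y:y_e=0\}$. Choose ergodic measures $\mu_n\to\frac12(\delta_{\bar0}+\delta_{\bar1})$. We may assume that $1/3\le\mu_n(O)\le2/3$. Ergodicity then implies that $\mu_n(\{\bar0\})=0$.

Let $\mu_n':=\mu_n(\cdot\,|O^c)$, so that $\mu'_n\le3\mu_n$. The clopen set $O\triangle gO$ contains neither $\bar0$ nor $\bar1$. Hence, in total variation norm, $\|g_*\mu_n'-\mu_n'\|\le3\mu_n(O\triangle gO)\to0$. After passing to a subsequence,
$$
\sum_n\|g_*\mu_n'-\mu_n'\|<+\infty\quad\text{for all }g\in G. \tag{7}
$$

For the first statement, we pass to a further subsequence and choose pairwise disjoint clopen sets $C_n\subseteq O\setminus\{\bar0\}$ with $\mu_n(C_n)>1/4$. This can be done recursively. The union of the sets already chosen is clopen and contains neither $\bar0$ nor $\bar1$, so its $\mu_k$-measure tends to zero. For large $k$, what remains of the open set $O\setminus\{\bar0\}$ therefore has $\mu_k$-measure above $1/4$, and so does one of its clopen subsets.

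Choose a finite convex combination $a_n$ of translates of $\mathbf 1_{C_n}$ with $\int|a_n-\mu_n(C_n)|\,d\mu_n\le1/n$. The finitary gambles
$$f_N:=\max_{n\le N}a_n-\sum_{n\le N}\mathbf 1_{C_n}$$
take values in $[-1,1]$ and converge pointwise to a gamble $f$. Since $f_N\le\sum_{n\le N}(a_n-\mathbf 1_{C_n})$, we have $\overline{\mathrm E}_G(f_N)\le0$. On $O^c$, however, $f\ge a_n$, and so $\int f\,d\mu_n'\ge1/4-3/n$. By (7), the limit of the integrals with respect to $\mu_n'$ along a free ultrafilter is an invariant linear expectation. Hence $\overline{\mathrm E}_G(f)\ge1/4$, and P5 fails.

For the second statement, choose for each $n$ a sequence of convex combinations of translates of $\mathbf 1_O$ that converges $\mu_n$-almost surely to $\mu_n(O)$. Let $Y_n$ be the set of points on whose entire orbit this convergence holds. It is Borel and invariant, and $\mu_n(Y_n)=1$. By dominated convergence, every invariant probability measure on $Y_n$ gives $O$ the probability $\mu_n(O)\ge1/3$.

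Let $G$ act diagonally on the invariant Borel set
$$\mathscr Y:=\Big\{(y^n)_n\in\prod_nY_n:\ \text{for each }g\in G,\ gy^n\notin O\text{ for all large }n\Big\}.$$
On $\mathscr Y$, the gambles $\mathbf 1_O(y^n)$ converge pointwise to zero. Under an invariant probability measure they would all have expectation at least $1/3$, so no such measure exists.

On the other hand, by (7) and the Borel–Cantelli lemma, the measures $\rho_k:=\bigotimes_{n<k}\mu_n\otimes\bigotimes_{n\ge k}\mu_n'$ are concentrated on $\mathscr Y$. Moreover,
$$\|g_*\rho_k-\rho_k\|\le\sum_{n\ge k}\|g_*\mu_n'-\mu_n'\|\to0.$$
Their setwise limit along a free ultrafilter is an invariant probability charge. ∎

We can now state our main result.

**Theorem 8.** *For a countable group $G$, the following are equivalent.*

1. *$G$ has property (T).*
2. *For every action of $G$ on a measurable space, $\overline{\mathrm E}_G$ is continuous from below.*
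3. *For the shift action on $\{0,1\}^G$, $\overline{\mathrm E}_G$ satisfies P5.*
4. *For every Borel action of $G$ on a standard Borel space, $\overline{\mathrm E}_G$ is the upper envelope (4) of the invariant probability measures.*
5. *Every Borel action of $G$ on a standard Borel space that has an invariant probability charge also has an invariant probability measure.*

*Proof.* By Proposition 5, 1 implies 2; the case $\mathbb I=\emptyset$ is trivial. By Proposition 6, 1 implies 4. Clearly, 2 implies 3 and 4 implies 5. By Proposition 7, each of 3 and 5 implies 1. ∎

## 6. Exchangeable Processes

Consider a process with a non-empty standard Borel state space $\mathscr X$, for instance a finite one, and with sample space $\Omega:=\mathscr X^{\mathbb N}$. The group $\mathrm{Sym}(\mathbb N)$ of all permutations of $\mathbb N$ acts on $\Omega$ by reordering the states. We call a coherent upper expectation on $\mathbb B(\Omega)$ *fully exchangeable* if it satisfies S for this group. For a probability measure, this is equivalent to ordinary exchangeability. For a charge, it says that reordering does not change the probability of any Borel event.

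Give $\mathscr X$ a compact metrisable topology that generates its Borel sets, and let $\Sigma$ be the space of probability measures on $\mathscr X$. For $f\in\mathbb B(\Omega)$, define $\hat f\in\mathbb B(\Sigma)$ by
$$\hat f(\theta):=\int f\,d\theta^{\mathbb N},$$
where $\theta^{\mathbb N}$ is the countably additive product measure. Let $F(\omega)\in\Sigma$ be the weak limit of the empirical distributions of the path $\omega$ if it exists, and some fixed element of $\Sigma$ otherwise. The map $F$ is Borel, and $\theta^{\mathbb N}(F=\theta)=1$ for all $\theta\in\Sigma$.

**Theorem 9.** *A coherent upper expectation $\overline{\mathrm E}$ on $\mathbb B(\Omega)$ is fully exchangeable if and only if there is a coherent upper expectation $\overline{\mathrm R}$ on $\mathbb B(\Sigma)$ such that*
$$
\overline{\mathrm E}(f)=\overline{\mathrm R}(\hat f)\quad\text{for all }f\in\mathbb B(\Omega). \tag{8}
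$$
*The prior $\overline{\mathrm R}$ is unique, and is given by $\overline{\mathrm R}(h)=\overline{\mathrm E}(h\circ F)$. Moreover, there is a fixed finite set of permutations such that imposing S for these alone already implies (8).*

*Proof.* An action on an infinite set is *highly transitive* if every injection between finite subsets is realised by a group element. By Hull and Osin [21, Theorem 1.2], who extend a theorem of Chaynikov, every non-elementary hyperbolic group has a highly transitive action on a countably infinite set. Apply this to such a group with property (T). Its image is a highly transitive Kazhdan group $G\subseteq\mathrm{Sym}(\mathbb N)$.

Every permutation of $\{1,\dots,n\}$ is the restriction of an element of $G$. So a $G$-invariant probability measure on $\Omega$ has symmetric finite-dimensional marginals. By the classical de Finetti theorem [7], it is a mixture of the measures $\theta^{\mathbb N}$. Theorem 8 therefore gives
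$$
\overline{\mathrm E}_G(f)=\sup_{\theta\in\Sigma}\hat f(\theta)\quad\text{for all }f\in\mathbb B(\Omega). \tag{9}
$$

Suppose that $\overline{\mathrm E}$ satisfies S for the elements of a finite symmetric generating set of $G$. By C2 and telescoping, it does so for all of $G$, whence $\overline{\mathrm E}\le\overline{\mathrm E}_G$. For $f\in\mathbb B(\Omega)$, the gamble $d:=f-\hat f\circ F$ has $\hat d=0$. By (9), $\overline{\mathrm E}(d)\le0$ and $\overline{\mathrm E}(-d)\le0$. It follows from C2 that $\overline{\mathrm E}(f)=\overline{\mathrm E}(\hat f\circ F)$, which is (8) for the stated $\overline{\mathrm R}$.

Uniqueness holds because $\widehat{h\circ F}=h$. Conversely, (8) implies full exchangeability, because reordering does not change $\hat f$. ∎

**Corollary 10.** *Let $\overline{\mathrm E}$ be fully exchangeable, with prior $\overline{\mathrm R}$.*

1. *A Borel event that is null under every i.i.d. law has upper probability zero. In particular, the empirical distributions converge with lower probability one.*
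2. *$\overline{\mathrm E}$ is continuous from below if and only if $\overline{\mathrm R}$ is. In particular, a fully exchangeable probability charge is countably additive if and only if the distribution that it gives to $F$ is.*

*Proof.* The first statement is immediate from (8). For the second, note that $f_n\uparrow f$ implies $\hat f_n\uparrow\hat f$, and that $h_n\uparrow h$ implies $h_n\circ F\uparrow h\circ F$. ∎

By (1) and (9), this has a direct betting interpretation. Suppose that a subject accepts the exchanges in S and also pays a positive price for the indicator of the event that the frequencies diverge. Then *finitely many* transactions give her a sure loss on every path.

It is essential that the permutations may move infinitely many states. Indeed, take a binary path whose frequencies diverge. Average over all reorderings of its first $n$ states, and let $n\to+\infty$ along a free ultrafilter. The resulting charge is invariant under all finitely supported permutations, yet it gives divergence probability one.

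## 7. Imprecise Probability Trees

We return to the setting of [1]. The state space $\mathscr X$ is finite, and a *situation* $s$ is a finite string of states. An *imprecise probability tree* attaches to each $s$ a non-empty closed convex set $\mathbb P_s$ of mass functions on $\mathscr X$. The compatible *precise* trees form the compact metrisable space $\mathscr T:=\prod_s\mathbb P_s$. For $p\in\mathscr T$, let $\mathrm E_p(\cdot\,|s)$ be the countably additive expectation of the process that is started in $s$.

By [3],
$$
\overline{\mathrm E}_{\mathrm A}(f|s)=\sup_{p\in\mathscr T}\mathrm E_p(f|s)\quad\text{for all }f\in\mathbb B(\Omega). \tag{10}
$$
For an arbitrary gamble $f$, property P7 of [1] and truncation at $\sup f$ give
$$
\overline{\mathrm E}_{\mathrm A}(f|s)=\inf\big\{\overline{\mathrm E}_{\mathrm A}(h|s):h\in\mathbb B(\Omega),\ h\ge f\big\}. \tag{11}
$$
This is just the most conservative monotone extension from the Borel gambles. It therefore suffices to derive the right-hand side of (10) without a continuity assumption.

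A general tree has no symmetries of its own, so we first consider a coin. Let $\mathscr U:=\{0,1\}^{\mathbb N}$, and let $\lambda$ be the fair coin measure on it. Let $H$ be the group of all maps that replace each $u_n$ by $u_n+\chi(u_1,\dots,u_{n-1})\bmod2$, where $\chi$ is any $\{0,1\}$-valued function on finite strings. Such a map swaps the names of heads and tails in a way that is decided before each toss.

**Lemma 11.** *Let $\Theta$ be a non-empty standard Borel space, and let $H$ act on the second factor of $\Theta\times\mathscr U$. Then, for every Borel gamble $f$,*
$$\overline{\mathrm E}_H(f)=\sup_{\theta\in\Theta}\int f(\theta,u)\,d\lambda(u).$$

*Proof.* The measures $\delta_\theta\otimes\lambda$ are $H$-invariant, which gives the inequality $\ge$.

For the converse, identify $u\in\mathscr U$ with the vector $v$ of three $2$-adic integers whose $i$-th component has $j$-th digit $u_{3j+i}$, for $j\ge0$ and $i\in\{1,2,3\}$. Let $G$ consist of the maps $v\mapsto Mv+b$ with $b\in\mathbb Z^3$, $M\in\mathrm{SL}_3(\mathbb Z)$ and $M\equiv I\bmod2$. This group has finite index in $\mathrm{SL}_3(\mathbb Z)\ltimes\mathbb Z^3$, so it is Kazhdan.

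Let $v'$ be the part of $v$ formed by the digits below position $j$, and let $d\in\{0,1\}^3$ be the vector of $j$-th digits. Then
$$Mv+b\equiv(Mv'+b)+2^jd\pmod{2^{j+1}}.$$
So whether a digit is flipped depends only on earlier digits, and $G\subseteq H$.

The translations in $G$ permute the residue classes modulo $2^j$ transitively. Hence, for a $G$-invariant probability measure $\mu$ and a Borel set $C\subseteq\Theta$, the measure $\mu(C\times\cdot)$ is a multiple of $\lambda$. So $\mu$ is a product measure with second factor $\lambda$. Since $\overline{\mathrm E}_H\le\overline{\mathrm E}_G$, the result follows from Theorem 8. ∎

When $\Theta$ is a single point, this lemma can also be obtained from the theorem on isometric actions in [13].

### The Behavioural Interpretation

Suppose that our subject thinks of the process as driven by an unknown compatible tree and a coin. Split the tosses into infinitely many infinite subsequences, and read each as a number in $[0,1]$. Starting in $s$, use these numbers one by one to select the next state, through the quantile function of the current local mass function. This defines a Borel map $W_s\colon\mathscr T\times\mathscr U\to\Omega$. The subject makes only one assessment on $\mathscr T\times\mathscr U$: she accepts S for the group $H$.

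**Theorem 12.** *The natural extension of this assessment satisfies $\overline{\mathrm E}_H(f\circ W_s)=\overline{\mathrm E}_{\mathrm A}(f|s)$ for all $f\in\mathbb B(\Omega)$ and all situations $s$.*

*Proof.* By construction, $\int f(W_s(p,u))\,d\lambda(u)=\mathrm E_p(f|s)$. Now apply Lemma 11 and (10). ∎

### The Interpretation as an Upper Envelope

Under this interpretation, no coin needs to be postulated. What has to be justified is the use of the countably additive expectation $\mathrm E_p$ for each precise tree $p$. Here we allow the finite state space $\mathscr X_n$ to depend on the time $n$.

A *relabelling* $r$ from a precise tree $q$ to a precise tree $p$ maps situations of $q$ to situations of $p$ of the same length. It must respect prefixes, and satisfy
$$\sum_{z\,:\,r(sz)=r(s)x}q(z|s)=p(x|r(s))$$
for all situations $s$ of $q$ and all next states $x$ of $p$. So it renames and merges outcomes without changing their local probabilities. It induces a continuous map between the sample spaces, which we also denote by $r$.

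An *extension rule* assigns to every precise tree $p$ a linear expectation $L_p$ on the Borel gambles of its sample space. We only ask that the result should not depend on how the outcomes are described:

- **R.** $L_p(f)=L_q(f\circ r)$ for every relabelling $r$ from $q$ to $p$ and every Borel gamble $f$.

**Theorem 13.** *The rule $p\mapsto\mathrm E_p$ is the only extension rule that satisfies R.*

*Proof.* This rule satisfies R, because the two probability measures involved agree on cylinder events. Let $p\mapsto L_p$ be any rule that satisfies R.

Consider first a tree $o$ with state spaces $\{0,1\}^{k_n}$ and uniform local mass functions. Concatenation identifies its sample space with $\mathscr U$, and every element of $H$ is a relabelling from $o$ to itself. So $L_o$ is $H$-invariant. Lemma 11, applied to $f$ and $-f$, gives $L_o=\mathrm E_o$.

Now fix any tree $p$, any Borel gamble $f$ with $0\le f\le1$, and any $\epsilon>0$. For each situation $s$ of length $n-1$, cut $[0,1)$ into consecutive half-open intervals of lengths $p(x|s)$, labelled by $x\in\mathscr X_n$. For each $n$, this produces finitely many cut points. Call a dyadic interval of length $2^{-k_n}$ *bad* if its interior contains one of them. Choose $k_n\ge1$ so large that the bad intervals have total length at most $\epsilon2^{-n}$.

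Let $o$ be the uniform tree whose states at time $n$ are the dyadic intervals of length $2^{-k_n}$. Let $q$ be the tree whose states at time $n$ are the cells obtained by cutting these intervals at all the cut points. In every situation, $q$ gives each cell a probability equal to its length.

There are two relabellings from $q$. The first, $d$, goes to $o$ and replaces each cell by the dyadic interval that contains it. The second, $r$, goes to $p$. Having produced the situation $s$, it replaces the next cell by the label of the interval for $s$ that contains it.

Let $\iota$ map paths of $o$ to paths of $q$, by replacing each dyadic interval by its leftmost cell. Let $D$ be the event that a path of $o$ ever visits a bad interval. Then $\iota\circ d$ is the identity outside $d^{-1}(D)$, and so
$$|f\circ r-f\circ r\circ\iota\circ d|\le\mathbf 1_D\circ d.$$
Applying $L_q$ and using R, we find that
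$$|L_p(f)-L_o(f\circ r\circ\iota)|\le L_o(\mathbf 1_D)=\mathrm E_o(\mathbf 1_D)\le\epsilon.$$
The same inequality holds for the rule $p\mapsto\mathrm E_p$. Since $L_o=\mathrm E_o$, we conclude that $|L_p(f)-\mathrm E_p(f)|\le2\epsilon$. ∎

To condition on a situation $s$, one applies the rule to the subtree that starts in $s$. By Theorem 13 and (10), the upper envelope over $\mathscr T$ of any rule that satisfies R is then $\overline{\mathrm E}_{\mathrm A}$ on the Borel gambles. By (11), its most conservative monotone extension is $\overline{\mathrm E}_{\mathrm A}$ on all gambles.

## 8. Conclusion

We have shown that the continuity of a global belief model can be a consequence of coherence and symmetry, and that the countable groups that always have this effect are exactly those with property (T). For fully exchangeable processes, this recovers the countably additive theory on all Borel gambles, apart from the choice of a prior. For imprecise probability trees, it gives two derivations of $\overline{\mathrm E}_{\mathrm A}$ in which P5 is a conclusion.

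These results have three limits. First, the symmetry judgements concern Borel gambles, and not only finitary ones. Some such judgement is unavoidable, since coherence on finitary gambles does not imply P5 [1]. Second, a general tree requires a modelling assumption that brings symmetry in, namely the coin of Theorem 12 or the invariance R. Third, we have only treated gambles. The values of $\overline{\mathrm E}_{\mathrm A}$ on unbounded variables still call for a separate convention, such as continuity with respect to upper and lower cuts.
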